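# Commutators between two $A_\infty$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hänninen, Lorist and Sinko completed the characterization of the bounded commutators $[b,T]:L^p(\mu)\to L^q(\lambda)$ for $\mu\in A_p$ and $\lambda\in A_q$. We give a characterization for all $1<p,q<\infty$ assuming only that $\mu^{1-p'}$ and $\lambda$ lie in $A_\infty$, with no joint condition on the weights. For $q\le p$ it applies to the Hilbert transform, the Riesz vector, and every Calderón–Zygmund system which, like its transpose, characterizes $H^1$ together with the identity. Among smooth homogeneous multipliers this requirement is necessary. For $p<q$, non-degeneracy suffices.

## 1. Introduction

Let $1<p,q<\infty$, let $\mu,\lambda$ be positive measurable functions on $\mathbb R^d$, and put $\sigma=\mu^{1-p'}$. For $q\le p$ set $1/r=1/q-1/p$. The symbol $b\in L^1_{\rm loc}$ is complex-valued.

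A *Calderón–Zygmund operator* (CZO) is a finite system $T=(T_1,\dots,T_N)$ of $L^2$-bounded operators whose $\mathbb C^N$-valued off-support kernel satisfies $|K(x,y)|\lesssim|x-y|^{-d}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-d}$$
for $2|x-x'|\le|x-y|$, where $\omega$ is a Dini modulus of continuity. The transpose $T^t$ has kernel $K(y,x)$. We call $T$ *non-degenerate* if for all $y$ and $\tau>0$ there is $x$ with $|x-y|\ge\tau$ and $|K(x,y)|\gtrsim\tau^{-d}$. We write
$$\mathsf B=\|[b,T]\|_{L^p(\mu)\to L^q(\lambda)}.$$

### Known results

Suppose that $\mu\in A_p$, $\lambda\in A_q$ and $T$ is non-degenerate. Put $\nu^{1/p+1/q'}=\mu^{1/p}\lambda^{-1/q}$.

- For $p=q$, $\mathsf B\approx\|b\|_{\mathrm{BMO}_\nu}$. This is due to Bloom [3], Holmes–Lacey–Wick [8] and Hytönen [9].
- For $p<q$, $\mathsf B$ is comparable to a fractional weighted BMO norm, by Hytönen–Oikari–Sinko [10].
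- For $q<p$, the main theorem of Hänninen–Lorist–Sinko [7] states that
$$\mathsf B\approx\|M^\#_\nu b\|_{L^r(\nu)},\qquad M_\nu^\#b=\sup_Q\frac{1_Q}{\nu(Q)}\int_Q|b-\langle b\rangle_Q|.\tag{1.1}$$

Later work treats iterated commutators [13, 16] and compactness [21], still under Muckenhoupt hypotheses. For general weights and $p=q$, Isralowitz–Pott–Treil [11] give a necessary condition and a stronger, Orlicz-bumped sufficient condition; see also [15]. To my knowledge, no real-variable characterization was known for general $A_\infty$ weights, even for the Hilbert transform.

### New results

The old hypotheses say that $\sigma\in A_{p'}$ and $\lambda\in A_q$. We assume only
$$\sigma,\lambda\in A_\infty .$$
For example, $\sigma=\lambda=\min(1,|x|)^a$ is allowed for every $a>0$. In particular, neither $\mu$ nor $\nu$ need be locally integrable.

For a cube $Q$ with centre $x_Q$, side length $\ell(Q)$ and dyadic subcubes $\mathcal D(Q)$, define
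$$\Phi(Q)=\inf_{c\in\mathbb C}\int_Q|b-c|^{p'}d\sigma,\qquad E(Q)=\int_Q\sup_{P\in\mathcal D(Q)}\Big(\frac{\Phi(P)}{|P|}\Big)^q1_P\,d\lambda .$$
With $\mathcal D$ ranging over dyadic lattices, put
$$\mathcal N=\begin{cases}
\displaystyle\sup_{\mathcal D}\Big\|\sup_{Q\in\mathcal D}1_Q\Big(\frac{\Phi(Q)}{|Q|}\Big)^{q/r}\Big(\frac{E(Q)}{\Phi(Q)}\Big)^{1/p}\Big\|_{L^r(\lambda)},&q<p,\\[3mm]
\displaystyle\sup_Q\Big(\frac{E(Q)}{\Phi(Q)}\Big)^{1/p},&q=p,\\[3mm]
\displaystyle\sup_Q\Phi(Q)^{1/p'}\Big(\int_{\mathbb R^d}\frac{d\lambda(x)}{(\ell(Q)+|x-x_Q|)^{dq}}\Big)^{1/q},&q>p.
\end{cases}$$
Here $0/0=0$, and $\mathcal N=\infty$ if some $\Phi(Q)$ is infinite. Let $\mathcal N^*$ be the same quantity after the substitution
$$(p,q,\sigma,\lambda,T)\longmapsto(q',p',\lambda,\sigma,T^t),\tag{1.2}$$
which leaves $r$ unchanged.

We say that $T$ satisfies (H) if
$$\|u\|_{H^1}\lesssim\|u\|_{L^1}+\|Tu\|_{L^1}\quad\text{for all }u\in L_c^\infty\text{ with }\textstyle\int u=0.\tag{H}$$
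The Hilbert transform and the Riesz vector $\mathbf R=(R_1,\dots,R_d)$ satisfy (H) [18].

**Theorem 1.** *Let $1<p,q<\infty$, let $\sigma,\lambda\in A_\infty$, and let $T$ be a CZO.*

*(a) We always have $\mathsf B\lesssim\mathcal N+\mathcal N^*$.*

*(b) If $q\le p$ and $T,T^t$ satisfy* (H)*, then $\mathsf B\approx\mathcal N+\mathcal N^*$. Condition* (H) *may be weakened to non-degeneracy for $T$ if $\lambda\in A_q$, and for $T^t$ if $\mu\in A_p$.*

*(c) If $p<q$ and $T,T^t$ are non-degenerate, then $\mathsf B\approx\mathcal N+\mathcal N^*$.*

*The constants depend only on $d,p,q,T$ and the characteristics of the weights in the assumed classes.*

When $\mu\in A_p$, $\lambda\in A_q$ and $q<p$, applying (1.1) and Theorem 1 to $\mathbf R$ gives $\mathcal N+\mathcal N^*\approx\|M_\nu^\#b\|_{L^r(\nu)}$. So the new condition extends that of [7]. We do not track the dependence on the weight characteristics.

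Condition (H) cannot be omitted.

**Theorem 2.** *Let $1<q\le p<\infty$. Let $T$ be a Fourier multiplier with a smooth symbol $\vartheta:\mathbb R^d\setminus\{0\}\to\mathbb C^N$, homogeneous of degree $0$. Then $\mathsf B\approx\mathcal N+\mathcal N^*$ holds for all $\sigma,\lambda\in A_\infty$ and all $b$ if and only if $\vartheta(\xi)\ne\vartheta(-\xi)$ for all $\xi\neq0$.*

*More precisely, suppose that $\vartheta(e)=\vartheta(-e)$ for a unit vector $e$. Take $\mu=1$ and $\lambda=\min(1,|x\cdot e|)^{q-1}$, which lies in $A_s$ for all $s>q$. Then there is $b\in L^1$ for which $[b,T]$ is bounded from $L^p(\mu)$ to $L^q(\lambda)$ and $[b,\mathbf R]$ is not.*

Thus, just outside $A_q$, no condition on $b$ can serve all non-degenerate operators when $q\le p$. In the example, $[b,R_2]$ is bounded while $[b,R_1]$ is not. For $q<p$ the example also has $M^\#_\nu b\in L^r(\nu)$, so (1.1) itself does not extend.

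The lower bound in [7] tests each cube against a separated cube of the same size. The main new step here is a lower bound that uses many scales at once (Sections 4 and 5).

### Conventions and standard tools

The norm $\mathsf B$ is initially defined on those $f\in L^p(\mu)$ with $f,bf\in L_c^\infty$. By truncation, the weak $(1,1)$ bound and Fatou's lemma, the inequality extends to compactly supported $f\in L^p(\mu)$ with $f,bf\in L^1$. If $f,bf,g,bg\in L^\infty_c$, then $\int g[b,T_j]f=-\int f[b,T_j^t]g$. Hence (1.2) preserves $\mathsf B$ up to constants.

Dyadic lattices are as in [14]. By the three lattice theorem proved there, $\{3Q:Q\in\mathcal D\}$ is a union of $3^d$ lattices.

A subfamily $\mathcal S$ of a lattice is *$\Lambda$-Carleson* if $\sum_{P\in\mathcal S,P\subset Q}|P|\le\Lambda|Q|$ for all $Q\in\mathcal S$. Implicit constants may depend on $\Lambda$. If $w\in A_\infty$, such a family is also Carleson with respect to $w$ (see [7, §2]). The layer cake formula and the dyadic maximal theorem then give, for $V\ge0$ and $1<s<\infty$,
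$$\sum_{Q\in\mathcal S}w(Q)\inf_QV\lesssim\int V\,dw,\qquad\sum_{Q\in\mathcal S}(\langle|u|\rangle^w_Q)^sw(Q)\lesssim\|u\|^s_{L^s(w)}.\tag{1.3}$$
Here $\langle u\rangle_Q^w$ is the $w$-average over $Q$. Fix $s_0\in(0,1]$ with $\lambda\in A_{q/s_0}$. Then $\widetilde Mu=(M|u|^{s_0})^{1/s_0}$ is bounded on $L^q(\lambda)$.

Besides classical Calderón–Zygmund theory, Theorem 1 uses the following two results.

**Sparse domination** ([11, Theorem 1.8], from [17, Theorem 3.4]). Put
$$\mathcal A_{\mathcal S}f(x)=\sum_{Q\in\mathcal S}1_Q(x)\big\langle|b(x)-b|\,|f|\big\rangle_Q.$$
If $f,bf\in L^\infty_c$, there are boundedly many Carleson families $\mathcal S_i$, with a dimensional Carleson constant, such that $|[b,T]f|\lesssim\sum_i\mathcal A_{\mathcal S_i}f$ almost everywhere.

**Dyadic sums** ([4, Proposition 2.2]). For a locally finite Borel measure $\varrho$, numbers $e_Q\ge0$ indexed by dyadic cubes of positive measure, and $1<s<\infty$,
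$$\Big\|\sum_Q\frac{e_Q1_Q}{\varrho(Q)}\Big\|_{L^s(\varrho)}^s\approx\sum_Qe_Q\Big(\frac1{\varrho(Q)}\sum_{P\subset Q}e_P\Big)^{s-1}.\tag{1.4}$$

## 2. A discrete model and the upper bound

In this section $b\in L^{p'}_{\rm loc}(\sigma)\cap L^q_{\rm loc}(\lambda)$ and $\mathcal S$ is a finite Carleson family. Sums over cubes run over $\mathcal S$ unless stated otherwise.

For $J\in\mathcal S$, let $J'$ run over the maximal cubes of $\mathcal S$ strictly inside $J$, and put
$$\mathbb E_Ju=u1_{J\setminus\bigcup J'}+\sum_{J'}\langle u\rangle^\sigma_{J'}1_{J'},\qquad\Delta_Ju=\mathbb E_Ju-\langle u\rangle_J^\sigma1_J.$$
Both operators are symmetric with respect to $d\sigma$, and $\|\Delta_Ju\|_{L^s(\sigma)}\le2\|\mathbb E_Ju\|_{L^s(\sigma)}$. For $1<s<\infty$,
$$\sum_J\|\mathbb E_Ju\|_{L^s(\sigma)}^s\lesssim\|u\|_{L^s(\sigma)}^s,\qquad\Big\|\sum_J|\Delta_Ju_J|\Big\|_{L^s(\sigma)}^s\lesssim\sum_J\|\Delta_Ju_J\|_{L^s(\sigma)}^s.\tag{2.1}$$
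The first estimate follows from (1.3). The second follows from the first by duality, since $\mathbb E_J|\Delta_Ju_J|=|\Delta_Ju_J|$. (Compare the Pythagoras theorem for sparse families in [6].)

For $Q\in\mathcal S$ we have $\sum_{J\subset Q}\Delta_Jb=(b-\langle b\rangle_Q^\sigma)1_Q$, and $\Delta_Jb=\Delta_J((b-c)1_Q)$ whenever $J\subset Q$. Hence (2.1) gives
$$\sum_{J\subset Q}\rho_J\approx\Phi(Q),\qquad\text{where }\rho_J=\|\Delta_Jb\|^{p'}_{L^{p'}(\sigma)}.\tag{2.2}$$

Let $\mathsf C(\mathcal S)$ be the best constant in
$$\Big(\sum_Q\frac{\lambda(Q)}{|Q|^q}\Big(\sum_{J\subset Q}\rho_J^{1/p'}t_J\Big)^q\Big)^{1/q}\le\mathsf C(\mathcal S)\|t\|_{\ell^p},\qquad t_J\ge0.\tag{2.3}$$
Let $\mathsf C^*(\mathcal S)$ be its counterpart under (1.2).

**Lemma 3.** $\|\mathcal A_{\mathcal S}\|_{L^p(\mu)\to L^q(\lambda)}\lesssim\mathsf C(\mathcal S)+\mathsf C^*(\mathcal S)$.

*Proof.* Let $f\in L^p(\sigma)$ and $g\in L^{q'}(\lambda)$ be non-negative with norm one. We must estimate
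$$\sum_Q\frac1{|Q|}\int_Q\int_Q|b(x)-b(y)|f(y)g(x)\,d\sigma(y)\,d\lambda(x).\tag{2.4}$$

For $w\in\{\sigma,\lambda\}$ put $o_Q^w=\langle|b-\langle b\rangle_Q^w|\rangle_Q^w$. By Chebyshev's inequality and the $A_\infty$ property, $|b-\langle b\rangle^w_Q|\le Co_Q^w$ on more than half of $Q$ in Lebesgue measure. The two sets intersect, so $|\langle b\rangle_Q^\sigma-\langle b\rangle_Q^\lambda|\lesssim o_Q^\sigma+o_Q^\lambda$. Therefore
$$|b(x)-b(y)|\lesssim\big(|b(y)-\langle b\rangle_Q^\sigma|+o_Q^\sigma\big)+\big(|b(x)-\langle b\rangle^\lambda_Q|+o_Q^\lambda\big).$$

By symmetry it suffices to treat the first bracket. Let $\tilde f=f+\max_{Q\in\mathcal S}\langle f\rangle^\sigma_Q1_Q$ and $t_J=\|\mathbb E_J\tilde f\|_{L^p(\sigma)}$. Then $\|t\|_{\ell^p}\lesssim1$ by (2.1), and
$$\int_Q\big(|b-\langle b\rangle_Q^\sigma|+o_Q^\sigma\big)f\,d\sigma\le\int_Q|b-\langle b\rangle^\sigma_Q|\tilde f\,d\sigma\le\sum_{J\subset Q}\int|\Delta_Jb|\,\mathbb E_J\tilde f\,d\sigma\le\sum_{J\subset Q}\rho_J^{1/p'}t_J.$$
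By Hölder's inequality and (1.3), the contribution to (2.4) is at most a constant times
$$\mathsf C(\mathcal S)\Big(\sum_Q(\langle g\rangle_Q^\lambda)^{q'}\lambda(Q)\Big)^{1/q'}\lesssim\mathsf C(\mathcal S).\qquad\square$$

**Lemma 4.** *We have $\mathsf C(\mathcal S)\lesssim\mathcal N$. If $q\le p$, then $\mathcal N\lesssim\sup_{\mathcal S}\mathsf C(\mathcal S)$, where the supremum runs over finite $\Lambda$-Carleson families and $\Lambda\ge2$ depends only on $d$ and $[\lambda]_{A_\infty}$.*

*Proof.* Put
$$e_Q=\Big(\frac{\Phi(Q)}{|Q|}\Big)^q\lambda(Q),\qquad E_{\mathcal S}(Q)=\sum_{P\in\mathcal S,\,P\subset Q}e_P.$$
Note that $\Phi$ is superadditive: $\sum_i\Phi(P_i)\le\Phi(Q)$ for disjoint cubes $P_i\subset Q$.

*Step 1: computing $\mathsf C(\mathcal S)$.* We claim that
$$\mathsf C(\mathcal S)\approx\begin{cases}\max_{Q\in\mathcal S}E_{\mathcal S}(Q)^{1/q}\,\Phi(Q)^{-1/p},&p\le q,\\[1mm]\big(\sum_Qe_Q\,(E_{\mathcal S}(Q)/\Phi(Q))^{r/p}\big)^{1/r},&q<p.\end{cases}\tag{2.5}$$
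This is a standard Carleson embedding argument. Let $\varrho$ be the measure on $\mathbb R^{d+1}$ with mass $\rho_J$ at $(x_J,\frac34\ell(J))$. The dyadic cube $\widehat Q=Q\times[0,\ell(Q))$ has $\varrho(\widehat Q)\approx\Phi(Q)$ by (2.2). Substituting $t_J=\rho_J^{1/p}a_J$ turns (2.3), up to constants, into
$$\sum_Qe_Q(\langle a\rangle^\varrho_{\widehat Q})^q\le\mathsf C(\mathcal S)^q\|a\|^q_{L^p(\varrho)},\qquad a\ge0.$$
Write $a^*$ for the dyadic maximal function of $a$ with respect to $\varrho$.

Let $p\le q$, and let $A$ be the maximum in (2.5). Testing with $a=1_{\widehat Q}$ gives $A\lesssim\mathsf C(\mathcal S)$. Conversely, passing to maximal cubes gives
$$\sum\{e_Q:\langle a\rangle^\varrho_{\widehat Q}>\tau\}\lesssim A^q\varrho(a^*>\tau)^{q/p}.$$
Integrate against $\tau^{q-1}d\tau$, and use $L^p\subset L^{p,q}$ and the maximal theorem.

Let $q<p$, and put $U=\sum_Qe_Q1_{\widehat Q}/\varrho(\widehat Q)$. By Jensen's inequality, $\sum_Qe_Q(\langle a\rangle_{\widehat Q}^\varrho)^q\le\int a^qU\,d\varrho$. Conversely, for $v\ge0$ the choice $a=(v^*)^{1/q}$ gives $\int vU\,d\varrho\lesssim\mathsf C(\mathcal S)^q\|v\|_{L^{p/q}(\varrho)}$. Since $(p/q)'=r/q$, we get $\mathsf C(\mathcal S)^q\approx\|U\|_{L^{r/q}(\varrho)}$. Now apply (1.4), noting that $r/q-1=r/p$.

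*Step 2: the upper estimate.* By (1.3), $E_{\mathcal S}(Q)\lesssim E(Q)$. This settles $q=p$, and a second use of (1.3) settles $q<p$.

Let $p<q$ (compare the tree condition in [2]). Summing a geometric series gives, for $P_0\in\mathcal S$,
$$\sum_{P\supset P_0}\frac{\lambda(P)}{|P|^q}\lesssim\int\frac{d\lambda(x)}{(\ell(P_0)+|x-x_{P_0}|)^{dq}}\le\mathcal N^q\Phi(P_0)^{-q/p'}.$$
Group the cubes $P\subset Q$ according to $2^{-j-1}\Phi(Q)<\Phi(P)\le2^{-j}\Phi(Q)$. By superadditivity, the $j$th group has at most $2^{j+1}$ minimal cubes. Hence
$$E_{\mathcal S}(Q)\lesssim\mathcal N^q\sum_{j\ge0}2^j(2^{-j}\Phi(Q))^{q/p}\lesssim\mathcal N^q\Phi(Q)^{q/p}.$$

*Step 3: enlarging a family.* Let $\mathcal S$ be finite and $\Lambda_0$-Carleson. Starting from each $Q\in\mathcal S$, repeatedly select the maximal dyadic subcubes on which $\Phi(P)/|P|$ more than doubles. By superadditivity this produces a $2$-Carleson family. Discard those of its cubes that lie in a member of $\mathcal S$ strictly smaller than $Q$.

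The union $\mathcal S'\supset\mathcal S$ of the remaining families is $(2\Lambda_0+2)$-Carleson. Indeed, inside a cube $R$, the families started at cubes $Q\subset R$ contribute at most $2\Lambda_0|R|$. The only other family that can contribute starts at the smallest $Q\in\mathcal S$ with $Q\supsetneq R$, and it contributes at most $2|R|$.

If $Q\in\mathcal S$ and $P\in\mathcal D(Q)$, the smallest $P'\in\mathcal S'$ containing $P$ satisfies $\Phi(P)/|P|\le2\Phi(P')/|P'|$. Therefore
$$E(Q)\le2^qE_{\mathcal S'}(Q)\qquad(Q\in\mathcal S).\tag{2.6}$$
For $p=q$, take $\mathcal S=\{Q\}$ and apply (2.5) to finite subfamilies of $\mathcal S'$. This proves the lower estimate in that case.

*Step 4: the lower estimate for $q<p$.* Let $\tau_Q\ge0$, $Q\in\mathcal D$, be a finitely supported sequence. Form a family $\mathcal F$ by starting from the maximal cubes of its support and repeatedly selecting the maximal subcubes on which $\tau$ more than doubles. Then
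$$\int\sup_Q\tau_Q1_Q\,d\lambda\le2\sum_{Q\in\mathcal F}\tau_Q\lambda(Q).$$
If the children $Q'$ of $Q$ in $\mathcal F$ carry more than $\frac34\lambda(Q)$, then $\tau_Q\lambda(Q)\le\frac23\sum_{Q'}\tau_{Q'}\lambda(Q')$. So the family $\mathcal S$ of the remaining cubes carries at least a third of the sum.

The cubes $Q\in\mathcal S$ have pairwise disjoint subsets of $\lambda$-measure at least $\lambda(Q)/4$. Since $\lambda\in A_\infty$, these subsets have Lebesgue measure $\gtrsim|Q|$. Thus $\mathcal S$ is Carleson with a uniform constant.

Now let $\tau_Q$ increase to $(\Phi(Q)/|Q|)^q(E(Q)/\Phi(Q))^{r/p}$. Monotone convergence gives
$$\mathcal N^r\le6\sup_{\mathcal S}\sum_{Q\in\mathcal S}e_Q\Big(\frac{E(Q)}{\Phi(Q)}\Big)^{r/p}.$$
Conclude by (2.6) and by (2.5) applied to finite subfamilies of $\mathcal S'$. $\square$

**Proof of Theorem 1(a).** If $\mathcal N+\mathcal N^*<\infty$, then $b$ has the local integrability assumed in this section. Combine sparse domination, Lemmas 3 and 4, and monotone convergence. $\square$

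## 3. Testing on separated cubes

In this section $T$ is non-degenerate and $\mathsf B<\infty$. We freeze the kernel and use random signs, following Hytönen [9].

For compactly supported $f\ne0$ with $f,bf\in L^1$, put
$$z=\frac{\int b|f|}{\int|f|},\qquad f^{(1)}=|f|,\qquad f^{(2)}=\overline{\operatorname{sgn}(b-z)}\,|f|,$$
and let $\mathcal Vf=|[b,T]f^{(1)}|+|[b,T]f^{(2)}|$.

**Lemma 5.** *Every cube $Q$ has a translate $\widetilde Q\subset CQ$ such that, whenever $f$ vanishes outside $Q$,*
$$\big\langle|b(x)-b|\,|f|\big\rangle_Q\lesssim\mathcal Vf(x)\quad\text{for a.e. }x\in\widetilde Q.$$

*Proof.* Apply non-degeneracy at $x_Q$ with $\tau=A\ell(Q)$, where $A$ is a large constant. Centre $\widetilde Q$ at the resulting point $x_0$, and put $\kappa=K(x_0,x_Q)$. The kernel estimates give $\widetilde Q\subset CQ$, $|\kappa|\approx|Q|^{-1}$, and $|K-\kappa|\le|\kappa|/10$ on $\widetilde Q\times Q$.

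Fix $x\in\widetilde Q$, and put $u=|b(x)-z|\int|f|$ and $v=\int|b-z||f|$. Then
$$\int|b(x)-b||f|\le u+v,\qquad\Big|\int(b(x)-b)f^{(1)}\Big|=u,\qquad\Big|\int(b(x)-b)f^{(2)}\Big|\ge v-u.$$
Consequently
$$u+v=2u+(v-u)\le2|\kappa|^{-1}\mathcal Vf(x)+\tfrac3{10}(u+v).\qquad\square$$

We record three consequences.

First, take $L^q(\lambda)$ norms over a subset of $\widetilde Q$ of positive measure on which $b$ is bounded. This gives $\int|bf|\le C_{Q,b}\|f\|_{L^p(\mu)}$ for $f$ supported in $Q$. Hence $b\in L^{p'}_{\rm loc}(\sigma)$. In particular $f,bf\in L^1$ for every compactly supported $f\in L^p(\mu)$.

Second, suppose that $\phi\in L^p(\mu)$ vanishes outside $Q$ and $\int\phi=0$. Then $|\int b\phi|\le\int|b(x)-b||\phi|$ for every $x$, so
$$\frac{|\int b\phi|}{|Q|}1_Q\lesssim\widetilde M(\mathcal V\phi).\tag{3.1}$$

Third, for independent random signs $\epsilon_i$ we have $\max_i|[b,T]f_i|\le\mathbb E\,|[b,T]\sum_i\epsilon_if_i|$. Thus
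$$\big\|\max_i|[b,T]f_i|\big\|_{L^q(\lambda)}\le\mathsf B\Big\|\sum_i|f_i|\Big\|_{L^p(\mu)}.\tag{3.2}$$
Combining (3.1) and (3.2), for finitely many mean-zero functions $\phi_i$ supported in arbitrary cubes $Q_i$ we obtain
$$\Big\|\max_i\frac{|\int b\phi_i|}{|Q_i|}1_{Q_i}\Big\|_{L^q(\lambda)}\lesssim\mathsf B\Big\|\sum_i|\phi_i|\Big\|_{L^p(\mu)}.\tag{3.3}$$

**Test functions.** Let $\mathcal S$ and $t_J\ge0$ be as in (2.3). Choose $u_J$ with $\|u_J\|_{L^p(\sigma)}\le t_J$ and $\int u_J\Delta_Jb\,d\sigma=\rho_J^{1/p'}t_J$. Put
$$\phi_J=\sigma\Delta_Ju_J,\qquad F=\sum_J|\phi_J|.$$
Then $\phi_J$ is supported in $J$. By the symmetry of $\Delta_J$, the identity $\sigma^p\mu=\sigma$ and (2.1),
$$\int\phi_J=0,\qquad m_J:=\int b\phi_J=\rho_J^{1/p'}t_J\ge0,\qquad\|F\|_{L^p(\mu)}\lesssim\|t\|_{\ell^p}.\tag{3.4}$$

**Proof of Theorem 1(c).** Take $\mathcal S=\{Q\}$ and $t_Q=1$, so that $m_Q\ge\Phi(Q)^{1/p'}$. Apply (3.1) to $\phi_Q$ and a cube of side length $\approx\ell(Q)+|x-x_Q|$ containing $Q$ and $x$. This gives
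$$\Phi(Q)^{1/p'}(\ell(Q)+|x-x_Q|)^{-d}\lesssim\widetilde M(\mathcal V\phi_Q)(x).$$
Taking $L^q(\lambda)$ norms yields $\mathcal N\lesssim\mathsf B$. By (1.2), also $\mathcal N^*\lesssim\mathsf B$. $\square$

## 4. A lower bound for $T$ on positive functions

The next lemma is a local relative of Stein's $L\log L$ theorem [18, Ch. III] and of Varopoulos's lower bound for the Riesz transforms of singular measures [20].

**Lemma 6.** *Suppose that $T$ satisfies* (H)*. There is $\eta\in(0,1)$ with the following property. Let $0\le h\in L_c^\infty$, and let $Q$ be a cube with $\langle h\rangle_Q>0$ and $\langle h\rangle_R\le2\langle h\rangle_Q$ for all cubes $R\supset Q$. Then the set*
$$Z=\{x\in2Q:\ h(x)>0\ \text{ or }\ |Th(x)|>\langle h\rangle_Q\}$$
*has measure greater than $\eta|Q|$.*

*Proof.* Normalize $\langle h\rangle_Q=1$, and suppose that $|Z|\le|Q|/(2A)$ with $A\ge4$. We show that $\log A\lesssim1$, which proves the lemma. All constants below are independent of $A$.

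*Localization.* Let $Q^*=10\sqrt d\,Q$ and $h_0=h1_{Q^*}$. By the Dini condition and the hypothesis on averages, $T(h-h_0)$ has oscillation $O(1)$ on $2Q$. By the weak $(1,1)$ bound, $|Th_0|\lesssim1$ on a subset of $Q\setminus Z$ of positive measure, and there $|Th|\le1$. Hence $|T(h-h_0)|\lesssim1$ on $2Q$, and so $|Th_0|\lesssim1$ on $2Q\setminus Z$.

Choose $1_Q\le\chi\le1_{2Q}$ with Lipschitz constant $O(1/\ell(Q))$, and put $u=\chi h$. Then
$$Tu(x)=\chi(x)Th_0(x)+\int K(x,y)(\chi(y)-\chi(x))h_0(y)\,dy.$$
This identity holds because $T$ is a weak limit of its truncations plus a bounded multiplication operator [18, Ch. I, §7]. The last kernel is $O(\ell(Q)^{-1}|x-y|^{1-d})$, so the integral term has $L^1(Q^*)$ norm $O(|Q|)$. Thus
$$\int_{Q^*}\min(|Tu|,A)\lesssim|Q|+A|Z|\lesssim|Q|.\tag{4.1}$$

*An upper bound in $H^1$.* Let $v$ be the good part of the Calderón–Zygmund decomposition of $u$ in $2Q$ at height $A$, and let $O$ be the union of the stopping cubes. Then
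$$0\le v\le2^dA,\qquad|Q|\le\|v\|_1=\|u\|_1\lesssim|Q|,\qquad v>A\text{ on }O.$$
Off $O$ we have $u\le A1_Z$, so $\int_Ov\ge|Q|/2$.

The dilated stopping cubes have total measure $O(|Q|/A)$. Outside them, the usual estimate for the bad part bounds the $L^1$ norm of $T(u-v)$ by $O(|Q|)$. Hence $\int\min(|T(u-v)|,A)\lesssim|Q|$. Moreover $\|Tv\|_2^2\lesssim A|Q|$. Since
$$|Tv|\le\min(|Tu|,A)+\min(|T(u-v)|,A)+|Tv|^2/A,$$
estimate (4.1) gives $\int_{Q^*}|Tv|\lesssim|Q|$.

Put $w=v-\langle v\rangle_{2Q}1_{2Q}$. By $L^2$-boundedness, $\int_{Q^*}|Tw|\lesssim|Q|$. Since $\int w=0$, also $\int_{(Q^*)^c}|Tw|\lesssim\|w\|_1\lesssim|Q|$. Now (H) gives $\|w\|_{H^1}\lesssim|Q|$.

*A lower bound in $H^1$.* By the Coifman–Rochberg theorem [5], the BMO norm of $\psi=\log^+Mv$ is bounded by a dimensional constant. The weak $(1,1)$ bound for $M$ gives $\int\psi\lesssim|Q|$, and $\psi\ge\log A$ on $O$. By $H^1$–BMO duality,
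$$|Q|\gtrsim\int w\psi\ge\big(\tfrac12\log A-C\big)|Q|.\qquad\square$$

In particular, **(H) implies non-degeneracy.** Given $y$ and $\tau$, take $Q$ centred at $y$ with $\eta|Q|=2|B(y,\tau)|$. Apply the lemma to $h=1_{B(y,\epsilon)}/|B(y,\epsilon)|$. It gives a point $x\notin B(y,\tau)$ with $|Th(x)|>1/|Q|$. For small $\epsilon/\tau$, kernel regularity then gives $|K(x,y)|\ge1/(2|Q|)\approx\tau^{-d}$.

## 5. Proof of Theorem 1(b)

Assume $\mathsf B<\infty$. Both $T$ and $T^t$ are non-degenerate, so Section 3 applies and $b\in L^{p'}_{\rm loc}(\sigma)\cap L^q_{\rm loc}(\lambda)$.

Fix $\Lambda$ as in Lemma 4. Let $X_n$ be the supremum of $\mathsf C(\mathcal S)+\mathsf C^*(\mathcal S)$ over all finite $\Lambda$-Carleson families, in any lattice, whose side lengths have ratios at most $2^n$. By Lemma 4 it suffices to prove $X_n\lesssim\mathsf B$ uniformly in $n$.

Fix such a family $\mathcal S$ and a non-negative sequence $t$ with $\|t\|_{\ell^p}=1$. Take $\phi_J,m_J,F$ from (3.4). The left side of (2.3) is
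$$Y=\Big(\sum_Q\frac{\lambda(Q)}{|Q|^q}\Big(\sum_{J\subset Q}m_J\Big)^q\Big)^{1/q}.$$
The cubes $Q$ of a given side length are disjoint. Applying (3.3) to the functions $\sum_{J\subset Q}\phi_J$, one side length at a time, gives $Y\lesssim(n+1)\mathsf B$. Together with the dual estimate, this shows that $X_n<\infty$.

We shall prove that for every $\varepsilon>0$,
$$Y\le C_\varepsilon\mathsf B+\varepsilon X_n,\tag{5.1}$$
with $C_\varepsilon$ independent of $n,\mathcal S,t$. With its dual, this gives $X_n\le C'_\varepsilon\mathsf B+2\varepsilon X_n$. Taking $\varepsilon=1/4$ then proves the theorem.

If $\lambda\in A_q$, non-degeneracy suffices for (5.1). Indeed, put $h=\sum_Jm_J1_J/|J|$. By (1.3), the boundedness of $M$, the dual form of (1.3), and (3.3),
$$Y\lesssim\|Mh\|_{L^q(\lambda)}\lesssim\|h\|_{L^q(\lambda)}\lesssim\Big(\sum_J\frac{m_J^q}{|J|^q}\lambda(J)\Big)^{1/q}\lesssim\Big\|\max_J\frac{m_J}{|J|}1_J\Big\|_{L^q(\lambda)}\lesssim\mathsf B.$$

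From now on $T$ satisfies (H). Let $j_0$ be a large integer. Implicit constants below do not depend on $j_0$.

### Step 1. Away from $J$, the commutator acts like $T$ on a positive function

By (3.4), $\int(b(x)-b(y))\phi_J(y)\,dy=-m_J$. Hence for a.e. $x\notin2^{j_0}J$,
$$[b,T]\phi_J(x)+T\Big(\frac{m_J1_J}{|J|}\Big)(x)=\int\big(K(x,y)-\langle K(x,\cdot)\rangle_J\big)(b(x)-b(y))\phi_J(y)\,dy.\tag{5.2}$$
Let $J^{(j)}$ be the $j$th dyadic ancestor of $J$, so that $2^jJ\subset3J^{(j)}$. Put $\omega_j=\omega(C_d2^{-j})$. For $x\in2^jJ\setminus2^{j-1}J$ with $j>j_0$, the kernel difference in (5.2) is $O(\omega_j/|3J^{(j)}|)$. Define
$$\mathcal E=\sum_{j>j_0}\omega_j\mathcal E_j,\qquad\mathcal E_j(x)=\sum_J1_{3J^{(j)}}(x)\big\langle|b(x)-b|\,|\phi_J|\big\rangle_{3J^{(j)}}.$$
Then for every subfamily $\mathcal G\subset\mathcal S$,
$$\Big|T\sum_{J\in\mathcal G}\frac{m_J1_J}{|J|}\Big|\le\Big|[b,T]\sum_{J\in\mathcal G}\phi_J\Big|+C\mathcal E\quad\text{a.e. outside }\bigcup_{J\in\mathcal G}2^{j_0}J.\tag{5.3}$$

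We claim that
$$\|\mathcal E_j\|_{L^q(\lambda)}\lesssim X_n\quad\text{uniformly in }j.\tag{5.4}$$
By the three lattice theorem, it suffices to treat those $J$ for which $3J^{(j)}$ lies in one fixed lattice. Let $\mathcal R$ be the family of these cubes $3J^{(j)}$. Its side lengths still have ratios at most $2^n$. For $G\ge0$ of norm one in $L^{q'}(\lambda^{1-q'})$, Fubini's theorem bounds the corresponding part of $\int\mathcal E_jG$ by
$$\int F(y)\max_{R\in\mathcal R}1_R(y)\big\langle|b(y)-b|\,G\big\rangle_R\,dy.\tag{5.5}$$

Put $z_Q=\int_QbG/\int_QG$, with $0/0=0$. Select the maximal cubes of $\mathcal R$. Below each selected cube $Q$, select the maximal $R\in\mathcal R$ for which
$$\langle G\rangle_R>4\langle G\rangle_Q\quad\text{or}\quad\langle|b-z_Q|G\rangle_R>4\langle|b-z_Q|G\rangle_Q,$$
and iterate. These cubes cover at most half of $Q$, so the selected family $\mathcal R'$ is $2$-Carleson. If $Q$ is the smallest selected cube containing $R\in\mathcal R$, then
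$$\langle|b(y)-b|G\rangle_R\le4|b(y)-z_Q|\langle G\rangle_Q+4\langle|b-z_Q|G\rangle_Q\le12\langle|b(y)-b|G\rangle_Q.$$
The last step uses $|b(y)-z_Q|\langle G\rangle_Q=|\langle(b(y)-b)G\rangle_Q|$.

So (5.5) is at most $12\int F\mathcal A_{\mathcal R'}G=12\int G\mathcal A_{\mathcal R'}F$. This is $O(X_n)$ by Lemma 3, which proves (5.4).

### Step 2. Decomposition into layers

Put
$$g_Q=\frac{\lambda(Q)}{|Q|^q}\Big(\sum_{J\subset Q}m_J\Big)^{q-1},\qquad I(J)=\sum_{Q\supset J}g_Q,$$
so that $Y^q=\sum_JI(J)m_J$. For $k\in\mathbb Z$ define
$$\mathcal S_k=\{J\in\mathcal S:2^k<I(J)\le2^{k+1}\},\qquad\Omega_k=\bigcup_{J\in\mathcal S_k}J,\qquad h_k=\sum_{J\in\mathcal S_k}\frac{m_J1_J}{|J|}.$$
Then
$$Y^q\le\sum_k2^{k+1}\int h_k.\tag{5.6}$$

We use a discrete form of Maz'ya's truncation. Let $g_Q^k$ be the length of
$$[I(Q)-g_Q,\,I(Q)]\cap[2^{k-1},2^k].$$
For the cubes $Q$ containing a given point, the intervals $[I(Q)-g_Q,I(Q)]$ are consecutive and start at $0$. Therefore
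$$\sum_kg_Q^k=g_Q,\qquad\sum_Qg_Q^k1_Q=2^{k-1}\quad\text{on }\Omega_k.\tag{5.7}$$

Set $\delta=\frac\eta2(30\cdot2^{j_0})^{-d}$, with $\eta$ from Lemma 6. For $J\in\mathcal S_k$, let $L(J)$ be the largest dilate $2^iJ$, $i\ge0$, such that $|2^iJ\cap\Omega_k|>\delta|2^iJ|$.

By the Vitali covering lemma, there is a disjoint subfamily $\mathcal L_k$ of these cubes such that each $J\in\mathcal S_k$ lies in $3L$ for some $L\in\mathcal L_k$. Assign $J$ to one such $L$, and let $m_{k,L}$ be the sum of the $m_J$ assigned to $L$. Define
$$D=\max_k\max_{L\in\mathcal L_k}\frac{m_{k,L}}{|3L|}1_{3L},\qquad\mathcal U=\max_k\Big|[b,T]\sum_{J\in\mathcal S_k}\phi_J\Big|.$$
Each $J$ is assigned to at most one pair $(k,L)$. So (3.3) and (3.2) give
$$\|D\|_{L^q(\lambda)}+\|\mathcal U\|_{L^q(\lambda)}\lesssim\mathsf B.\tag{5.8}$$

Call $Q\in\mathcal S$ *$k$-good* if it meets some $L\in\mathcal L_k$ with $\ell(L)\le\ell(Q)$. Averaging the second identity in (5.7) over $L\cap\Omega_k$, for $L\in\mathcal L_k$, gives
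$$2^{k-1}\le\frac1\delta\sum_{Q:\,\ell(Q)<\ell(L)}g_Q^k\frac{|Q\cap L|}{|L|}+\sum_{\substack{Q:\,\ell(Q)\ge\ell(L)\\Q\cap L\ne\emptyset}}g_Q^k.$$
In the non-zero terms of the first sum, $Q\subset3L$. In the second sum, $Q$ is $k$-good and $3L\subset5Q$. Multiply by $m_{k,L}$ and sum over the disjoint cubes $L$ to obtain
$$2^{k-1}\int h_k\le\frac{3^d}\delta\sum_Qg_Q^k|Q|\inf_QD+\sum_{Q\ k\text{-good}}g_Q^k\int_{5Q}h_k.\tag{5.9}$$
The second sum carries no factor $1/\delta$, which will allow us to absorb the error.

### Step 3. Good cubes

We claim that every $k$-good cube $Q$ satisfies
$$\langle h_k\rangle_{5Q}\lesssim\inf_Q\widetilde M(\mathcal U+\mathcal E).\tag{5.10}$$
Let $L$ be as in the definition of goodness. Any cube $R\supset Q$ lies in a dilate $2^iL$ with $i\ge1$ and side length at most $6\ell(R)$. By the maximality in the definition of $L$,
$$|R\cap\Omega_k|\le6^d\delta|R|\qquad\text{for every cube }R\supset Q.\tag{5.11}$$

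We may assume $\langle h_k\rangle_{5Q}>0$. Choose a cube $R\supset5Q$ with
$$\langle h_k\rangle_R\ge\tfrac12\sup_{R'\supset5Q}\langle h_k\rangle_{R'}.$$
Lemma 6 applies to $h_k$ and $R$.

Suppose that $J\in\mathcal S_k$ and $2^{j_0}J$ meets $2R$. If $\ell(2^{j_0}J)\ge\ell(R)$, then $5\cdot2^{j_0}J$ contains $Q$. The density of $\Omega_k$ in this cube is at least $(5\cdot2^{j_0})^{-d}>6^d\delta$, contradicting (5.11). Hence $\ell(2^{j_0}J)<\ell(R)$ and $2^{j_0}J\subset4R$.

Put $\Omega_k^*=\bigcup_{J\in\mathcal S_k}2^{j_0}J$. It suffices to take this union over the maximal cubes of $\mathcal S_k$, which are disjoint. Using (5.11) again,
$$|\Omega_k^*\cap2R|\le2^{j_0d}|\Omega_k\cap4R|\le2^{j_0d}24^d\delta|R|\le\tfrac\eta2|R|.$$

The function $h_k$ vanishes outside $\Omega_k^*$. By Lemma 6 and (5.3), there is therefore a subset of $2R\setminus\Omega_k^*$ of measure at least $\eta|R|/2$ on which
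$$\tfrac12\langle h_k\rangle_{5Q}\le\langle h_k\rangle_R<|Th_k|\le\mathcal U+C\mathcal E.$$
Since $Q\subset2R$, this proves (5.10).

### Step 4. Conclusion

Put $V=\delta^{-1}D+\widetilde M(\mathcal U+\mathcal E)$. Combine (5.6), (5.7), (5.9) and (5.10), and then apply Hölder's inequality and (1.3):
$$Y^q\lesssim\sum_Qg_Q|Q|\inf_QV\le Y^{q-1}\Big(\sum_Q\lambda(Q)\inf_QV^q\Big)^{1/q}\lesssim Y^{q-1}\|V\|_{L^q(\lambda)}.$$
By (5.4) and (5.8),
$$Y\lesssim\delta^{-1}\mathsf B+X_n\sum_{j>j_0}\omega_j.$$
By the Dini condition, the last sum tends to $0$ as $j_0\to\infty$. This proves (5.1) and completes the proof of Theorem 1. $\square$

## 6. Proof of Theorem 2

Uchiyama's theorem [19] states the following. If smooth symbols $\vartheta_0,\dots,\vartheta_N$, homogeneous of degree $0$, are such that $(\vartheta_j(\xi))_j$ and $(\vartheta_j(-\xi))_j$ are linearly independent for every $\xi\ne0$, then the corresponding multipliers satisfy $\|u\|_{H^1}\approx\sum_j\|T_ju\|_1$. (The rank condition is due to Janson [12].)

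With $\vartheta_0=1$, the condition says exactly that $\vartheta(\xi)\neq\vartheta(-\xi)$. In that case $T$ and $T^t$ satisfy (H), and Theorem 1(b) applies.

For the converse we use an example that is essentially one-dimensional. A related use of directions to distinguish two-weight inequalities for individual Riesz transforms appears in [1].

After a rotation, $\vartheta(e_1)=\vartheta(-e_1)$. Write $x=(x_1,x')$, and let $\mu=1$ and $\lambda=\min(1,|x_1|)^{q-1}$. For $0<\epsilon<1/10$ put
$$\Pi_\epsilon=(\epsilon,2\epsilon)\times(0,1)^{d-1},\qquad b_\epsilon=\epsilon^{-1/p'}1_{\Pi_\epsilon}.$$
Let $\beta=\max(0,2/q-1)$, and note that $\beta<1/q$. We first prove
$$\|[b_\epsilon,T]\|_{L^p\to L^q(\lambda)}\lesssim(\log1/\epsilon)^\beta.\tag{6.1}$$
If $d=1$, the components of $T$ are multiples of the identity and (6.1) is trivial. Let $d\ge2$.

*The kernel.* For $t\ne0$ the convolution kernel of $T$ has the form
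$$k(t,x')=|t|^{-1}\psi^{\pm}_{|t|}(x'),\qquad\psi^\pm=k(\pm1,\cdot),\qquad\psi_\tau=\tau^{1-d}\psi(\cdot/\tau),$$
where the sign is that of $t$. We have $|\partial^\alpha\psi^\pm|\lesssim(1+|x'|)^{-d-|\alpha|}$.

We claim that $\int\psi^\pm=0$. Take $\zeta\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\chi\in C_c^\infty(\mathbb R^{d-1})$ with $\chi(0)=1$. As $A\to\infty$,
$$\int k(t,x')\zeta(t)\chi(x'/A)\,dt\,dx'=\int\vartheta(\xi_1,\xi'/A)\check\zeta(\xi_1)\check\chi(\xi')\,d\xi\longrightarrow\vartheta(e_1)\zeta(0)=0.$$
The left side tends to $\int\zeta(t)|t|^{-1}(\int\psi^\pm)\,dt$, which proves the claim.

It follows that $|\widehat{\psi^\pm}(\xi')|\lesssim\min(|\xi'|^{1/2},|\xi'|^{-1})$. Plancherel's theorem gives
$$\int_0^\infty\|\psi_\tau^\pm*u\|_{L^2(\mathbb R^{d-1})}^2\frac{d\tau}\tau\lesssim\|u\|_2^2.\tag{6.2}$$

*Functions supported in $\Pi_\epsilon$.* We show that every such $g$ satisfies
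$$\|Tg\|_{L^q(\lambda)}\lesssim\epsilon^{1/q'}(\log1/\epsilon)^\beta\|g\|_q.\tag{6.3}$$
On $|x_1|\le4\epsilon$ this follows from $\lambda\lesssim\epsilon^{q-1}$ and the $L^q$-boundedness of $T$. For $|x_1|>4\epsilon$ and $1\le s\le\infty$, the inequalities of Young and Hölder give
$$\|Tg(x_1,\cdot)\|_s\lesssim|x_1|^{-1}\int\|g(y_1,\cdot)\|_s\,dy_1\le|x_1|^{-1}\epsilon^{1/s'}\|g\|_s.\tag{6.4}$$
With $s=q$, this handles the region $|x_1|\ge1$.

For the remaining region, consider the operator $g\mapsto x_1Tg$ from $L^s(\Pi_\epsilon)$ to $L^s(\{4\epsilon<|x_1|<1\},\,dx/|x_1|)$.

- For $s=1$ its norm is $O(\log1/\epsilon)$, by (6.4).
- For $s=\infty$ its norm is $O(\epsilon)$, by (6.4).
- For $s=2$ its norm is $O(\epsilon^{1/2})$. Indeed $|x_1|\approx|x_1-y_1|$, so Minkowski's inequality in $y_1$ and (6.2) bound the norm of $x_1Tg$ by $C\int\|g(y_1,\cdot)\|_2\,dy_1$.

By Riesz–Thorin interpolation, the norm for $s=q$ is $O(\epsilon^{1/q'}(\log1/\epsilon)^\beta)$. This proves (6.3).

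Since $1/q'+1/r=1/p'$, we have $\|b_\epsilon f\|_q\le\epsilon^{-1/q'}\|f\|_p$ and $\|b_\epsilon\lambda^{1/q}\|_r\lesssim1$. The first bound and (6.3) control $T(b_\epsilon f)$. The second bound and Hölder's inequality control $b_\epsilon Tf$. This proves (6.1).

*The symbol.* Choose $\gamma$ with $\beta<\gamma<1/q$, and set
$$\epsilon_i=\exp(-2^i),\qquad b=\sum_{i\ge2}2^{-i\gamma}b_{\epsilon_i}.$$
The summands have disjoint supports and the series converges in $L^1$. By (6.1), the weak $(1,1)$ bound and Fatou's lemma,
$$\|[b,T]\|_{L^p\to L^q(\lambda)}\lesssim\sum_i2^{i(\beta-\gamma)}<\infty.$$

Now take $f_i=\epsilon_i^{-1/p}1_{\Pi_{\epsilon_i}}$, which has $L^p$ norm one. For $-1<x_1<-\epsilon_i$ and $x'\in(0,1)^{d-1}$ we have $b(x)=0$, and the kernel of $R_1$ has constant sign for $y\in\Pi_{\epsilon_i}$. Keeping only the points with $|y'-x'|<|x_1|$ gives
$$|[b,R_1]f_i(x)|=2^{-i\gamma}\epsilon_i^{-1}|R_11_{\Pi_{\epsilon_i}}(x)|\gtrsim2^{-i\gamma}|x_1|^{-1}.$$
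Hence
$$\|[b,R_1]f_i\|_{L^q(\lambda)}\gtrsim2^{-i\gamma}\Big(\int_{\epsilon_i}^1\frac{dt}t\Big)^{1/q}=2^{i(1/q-\gamma)}\longrightarrow\infty.$$
So $[b,R_1]$ is unbounded. By Theorem 1(a), $\mathcal N+\mathcal N^*=\infty$, although $[b,T]$ is bounded. $\square$

Finally, let $q<p$. In this example the Bloom weight is $\nu=\min(1,|x_1|)^{-r'/q'}$, which is doubling because $r'<q'$. By [7, Proposition 5.1(i)],
$$\|M_\nu^\#b\|_{L^r(\nu)}\lesssim\|b/\nu\|_{L^r(\nu)}=\|b\lambda^{1/q}\|_r\lesssim\sum_i2^{-i\gamma}<\infty.$$
Thus the condition in (1.1) is no longer sufficient for $\mu=1$ and $\lambda\in\bigcap_{s>q}A_s$, even for the Hilbert transform.
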